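\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\al}{\bm\alpha}
\newcommand{\be}{\bm\beta}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\CFR}{\mathit{CFR}}
\newcommand{\HFR}{\mathit{HFR}}

\title{Computing the minus, plus and infinity versions of real Heegaard Floer homology}
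\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Binns, Guth and Xiao showed that the hat version of real Heegaard Floer homology is combinatorially computable. We extend their theorem to the minus, plus and infinity versions, for every pointed closed real $3$-manifold and every real $\mathrm{Spin}^c$ structure. The algorithm recovers the chain homotopy type over $\F_2[U]$, without truncation or completion. The main tool is a class of real Heegaard diagrams, drawn on translation surfaces, in which every nonzero positive domain covering few basepoints has positive real index.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{real $3$-manifold} is a closed, connected, oriented $3$-manifold $Y$ with an orientation-preserving involution $\tau$ whose fixed set $C$ is a nonempty link. Branched double covers are the motivating examples. Li \cite{Li} constructed a monopole Floer homology for such pairs, and Guth and Manolescu \cite{GM1} constructed its Heegaard Floer counterpart. To a basepoint $w\in C$ and a real $\mathrm{Spin}^c$ structure $\s$ they assign a finitely generated free complex $\CFR^-(Y,\tau,w,\s)$ over $\F[U]$, where $\F=\Z/2$. The groups $\HFR^-$, $\HFR^+$, $\HFR^\infty$ and $\widehat{\HFR}$ are derived from this complex.

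The differential counts pseudo-holomorphic curves, so the definition does not provide a way to compute it. An algorithm for $\widehat{\HFR}$ was found by Lipshitz and Ozsv\'ath \cite{LO} when $C$ is connected. Binns, Guth and Xiao \cite[Theorem~1.1]{BGX} found one in general, using a real version of the nice diagrams of Sarkar and Wang \cite{SW}. Both methods discard the curves that cross the basepoint. Our main result removes this restriction.

\begin{theorem}\label{thm:main}
There is an algorithm which, given a pointed real $3$-manifold $(Y,\tau,w)$ and a real $\mathrm{Spin}^c$ structure $\s$, produces a finitely generated free $\F[U]$-complex that is chain homotopy equivalent to $\CFR^-(Y,\tau,w,\s)$, respecting relative gradings. In particular, $\HFR^-$, $\HFR^+$ and $\HFR^\infty$ are combinatorially computable as $\F[U]$-modules.
\end{theorem}

The input is a real Heegaard diagram with a generator representing $\s$. There is no hypothesis on $C$, on $b_1(Y)$ or on $c_1(\s)$. The coefficient ring is $\F[U]$ rather than $\F[[U]]$, a distinction that matters when $c_1(\s)$ is not torsion. We make no claim of efficiency.

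In the classical theory, Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} computed the $U^2=0$ version from branched covers of grid diagrams. Manolescu, Ozsv\'ath and Thurston \cite{MOT} computed the plus version and the completed minus version from the link surgery formula. Our proof uses no surgery formula and is closer to \cite{OSS}.

The same algorithm applies to knots. Xiao \cite{X1,X2} defined real link Floer complexes, and computed several specializations of them from grid diagrams when $Y=S^3$.

\begin{corollary}\label{cor:knots}
Let $K$ be a strongly invertible knot in any real $3$-manifold, doubly pointed at its two fixed points. In each real $\mathrm{Spin}^c$ structure, the homotopy type of the full real knot Floer complex of $K$ over $\F[u,v]$ is combinatorially computable.
\end{corollary}

Our proof has two parts. First, we give every region of a fixed diagram its own variable. The resulting complex is determined by a sufficiently high finite truncation. Second, we compute that truncation on a diagram with many extra basepoints, which we call \emph{$n$-flat} (Definition~\ref{def:flat}). As in \cite{OSS}, its regions are rectangles and octagons. The new feature is that each of the eight diagonals leaving an octagon passes through $n$ extra basepoints. We call a positive domain \emph{small} if its total multiplicity at the extra basepoints is less than $n$.

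\begin{theorem}\label{thm:flatmain}
In an $n$-flat diagram, every nonzero small real domain has real index at least one. If the index is one, then the mod $2$ count of holomorphic representatives is independent of the generic almost complex structure and is combinatorially computable.
\end{theorem}

The first assertion is proved by cutting the domain along the diagonals and applying the Gauss--Bonnet theorem. For the second, we use the algorithm of \cite{BGX} as a subroutine, one domain at a time. We do not obtain a closed formula for the counts, and we leave the following open. The corresponding statement fails for the diagrams of \cite{OSS} beyond $U^2=0$.

\begin{question}
In an $n$-flat diagram, does every small real domain of real index one have an odd number of holomorphic representatives?
\end{question}

\subsection*{Organization}
Section~\ref{sec:prelim} sets up weighted complexes and recalls what we need from \cite{GM1,BGX}. Section~\ref{sec:stab} describes the effect of adding basepoints. We construct flat diagrams in Section~\ref{sec:flat} and prove Theorem~\ref{thm:flatmain} in Sections~\ref{sec:index} and~\ref{sec:one}. Theorem~\ref{thm:main} and Corollary~\ref{cor:knots} are proved in Section~\ref{sec:comp}.

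\section{Preliminaries}\label{sec:prelim}

In this section, we fix notation and collect the Floer-theoretic input. We use the analytic foundations of \cite{GM1}, with the cylindrical reformulation of \cite[Section~6]{BGX} and \cite{GM2}.

\subsection{Domains and indices}
A \emph{real diagram} $(\Sigma,\al,\be,\tau)$ consists of a closed connected oriented surface of genus $g\geq3$, an orientation-reversing involution $\tau$ with fixed set $C$, and transverse curve systems $\al$ and $\be=\tau(\al)$. The $g+k-1$ disjoint curves of $\al$ cut $\Sigma$ into $k$ planar pieces, the \emph{$\alpha$-components}. Points of $\al\cap\be$ are \emph{crossings}, and components of $\Sigma\setminus(\al\cup\be)$ are \emph{regions}. \emph{Generators} are the $\tau$-invariant points of $\T_\alpha\cap\T_\beta$.

A domain $D$ always comes with its initial and final generators $\x$ and $\y$. We write $D(p)$ for its multiplicity at $p$, and $\tau D$ for the domain with reflected multiplicities. It is \emph{real} if $\tau D=D$ and \emph{positive} if $D\geq0$. The index and, for real domains, the real index are the additive integers
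\begin{equation}\label{eq:index}
\begin{aligned}
\mu(D)&=e(D)+n_\x(D)+n_\y(D),\\
\mu_R(D)&=\frac12\mu(D)-\frac14\sum_{q\in\x\cap C}\sigma(q)+\frac14\sum_{q\in\y\cap C}\sigma(q);
\end{aligned}
\end{equation}
see \cite{Lip,GM1} and \cite[Section~8.2]{BGX}. Here $e$ is the Euler measure, and $n_\x$ is the sum over $q\in\x$ of the average multiplicity $n_q$ in the four quadrants at $q$. An $\alpha$-component has $\mu=2$.

The sign $\sigma(q)=\pm1$ records the position of $\al$ relative to $C$. If $\sigma(q)=+1$ and $q\in\x\setminus\y$, then the multiplicities in the two quadrants missing $C$ add up to one more than those in the two quadrants meeting $C$. For $q\in\y\setminus\x$ they add up to one less.

If $\mu_R(D)=1$, let $c(D)\in\F$ be the number of invariant holomorphic strips with domain $D$, modulo translation. It vanishes unless $D$ is positive. For $k=1$, the differential of $\CFR^-$ is $\x\mapsto\sum c(D)U^{D(w)}\y$. In that case the domain $[\Sigma]$ from a generator to itself has real index one and can be represented by bubbles. We let $c([\Sigma])$ be its coefficient in the differential of \cite{GM1}. We will use nothing about this coefficient except that the differential squares to zero.

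The complex $\CFR^-$ is defined on a \emph{strongly $\s$-admissible} diagram, which can be obtained by winding. This condition requires certain periodic domains to have a large multiplicity somewhere. It therefore survives any modification that retains a point of every region together with the multiplicities of periodic domains there. It implies that the positive real domains of a given index between generators in $\s$ form a finite set. Finite sets of domains of this kind consist of the integer points of explicit rational polyhedra, so they can be listed.

The next lemma is the usual curvature computation; compare \cite[Section~4]{GM1} and \cite[Section~2]{X2}.

\begin{lemma}\label{lem:curv}
Suppose $k\geq3$, and let $E$ be a real domain of real index two. Then
\[
\sum_{D_1+D_2=E}c(D_1)c(D_2)=\#\{\text{$\alpha$-components }A: E=A+\tau A\}\pmod 2,
\]
where the sum is over composable pairs of real domains of real index one.
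\end{lemma}

\begin{proof}
Invariant strips correspond to strips between $\T_\alpha$ and the fixed Lagrangian $M^R\subset\mathrm{Sym}^{g+k-1}(\Sigma)$. A disk on $M^R$ doubles to a sphere, and the domain of a sphere is a multiple of $[\Sigma]$. Since $\mu_R([\Sigma])=k\geq3$, neither kind of bubble occurs. The ends of the moduli space of $E$ are thus broken strips, and constant strips with an index two disk on $\T_\alpha$ attached. The domain of such a disk is an $\alpha$-component, and for $k>1$ each of these has odd count \cite[Theorem~5.5]{OS2}.
\end{proof}

\subsection{Weighted complexes}
A \emph{marking} is a finite invariant subset of $\Sigma\setminus(\al\cup\be)$ that meets every $\alpha$-component, with each point labelled by a nonconstant monomial in variables $t_1,\dots,t_l$. The \emph{weight} $t^D$ of a domain is the product of the labels raised to the multiplicities of $D$. Let $\mathbf n(D)\in\Z^l$ be its exponent vector. A marked diagram is \emph{admissible} if no nonzero positive periodic domain misses all the marked points.

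Let $R$ be the quotient of $\F[t_1,\dots,t_l]$ by a proper monomial ideal of finite codimension, and let $\m=(t_1,\dots,t_l)$. For an admissible marked diagram $\cH$, let $\cC(\cH;R)$ be the free $R$-module on the generators in one real $\mathrm{Spin}^c$ class, with
\[
\partial\x=\sum_{\y}\ \sum_{\substack{D\text{ from }\x\text{ to }\y\\ \mu_R(D)=1}}c(D)\,t^D\,\y .
\]
For $k\geq3$, Lemma~\ref{lem:curv} gives $\partial^2=\sum_At^{A+\tau A}$.

Let $\Gamma$ be the quotient of $\Z^l\oplus\Z$ by the pairs $(\mathbf n(D),\mu_R(D))$, where $D$ ranges over the real domains from a generator to itself. We give $\cC(\cH;R)$ a relative $\Gamma$-grading by
\[
\mathrm{gr}(\x)-\mathrm{gr}(\y)=(\mathbf n(D),\mu_R(D)),\qquad \mathrm{gr}(t^{\mathbf v})=(\mathbf v,0),
\]
where $D$ is any real domain from $\x$ to $\y$. Then $\partial$ has grading $(0,-1)$.

\begin{lemma}\label{lem:inv}
Suppose $k\geq3$. Let two admissible marked diagrams differ by real isotopies and handleslides that avoid the marked points, and by a change of almost complex structure. Suppose $\partial^2=b^2$, where $b\in\m$ is zero or has grading $(0,-1)$. Then the two complexes with differential $\partial+b$ are graded homotopy equivalent.
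\end{lemma}

\begin{proof}
After inserting windings, we may assume that all intermediate diagrams are admissible \cite[Remark~3.2]{BGX}. Use the continuation and triangle maps of \cite[Section~3.3]{BGX}, now allowing curves to cross marked points and recording their weights.

The top generator $\Theta\in\T_{\alpha'}\cap\T_\alpha$ used in a triangle map is still a cycle. Indeed, choose any one marked point in each $\alpha$-component as a basepoint. Since $\Theta$ is the unique generator of top Maslov grading, an index one disk leaving $\Theta$ misses these basepoints. So it misses all marked points, and such disks cancel as in the sutured theory.

Bubbles have index at least two, so they do not occur in the one-dimensional moduli spaces which show that the maps commute with $\partial$. The maps are homogeneous, and modulo $\m$ they are the homotopy equivalences of the sutured theory. As $\m$ is nilpotent, their cones are contractible.
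\end{proof}

The identification of gradings in Lemma~\ref{lem:inv} is computable. Break the moves into elementary isotopies and thin handleslides. In each of these, the generators of one diagram persist in the other with the same gradings.

\subsection{Nice diagrams}
Let $S$ be a finite invariant set meeting every $\alpha$-component, so that puncturing $\Sigma$ at $S$ gives a real balanced sutured diagram. The diagram is \emph{nice relative to $S$} if every region missing $S$ is a bigon or a rectangle, every such region meeting $C$ is a rectangle, and $\sigma=+1$ at every crossing on $C$.

\begin{theorem}[{\cite[Theorem~8.2 and Sections~8.2--8.5]{BGX}}]\label{thm:BGX}
There is an algorithm which makes a real diagram nice relative to $S$ by real isotopies and handleslides avoiding $S$. In a diagram that is nice relative to $S$, every positive real domain $D$ that misses $S$ and has $\mu_R(D)=1$ satisfies $c(D)=1$.
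\end{theorem}

The moves in this algorithm are finger moves and handleslides along arcs, and an isotopy near $C$. Each is supported in an arbitrarily thin neighborhood of arcs and curves. They can therefore be chosen to avoid any further finite subset of $\Sigma\setminus(\al\cup\be\cup C)$.

\section{Adding Basepoints}\label{sec:stab}

In this section, we compare singly pointed and multi-pointed diagrams. Let $\cH$ be a strongly $\s$-admissible diagram with $k=1$. Let $Z\ni w$ be a finite invariant set meeting every region, and label each $z\in Z$ by its own variable. Put
\[
\cR=\F[t_z:z\in Z],\qquad R_n=\cR/\m^n,\qquad T=\prod_{z\in Z}t_z .
\]
Thus $T$ is the weight of $[\Sigma]$ and has grading $(0,-1)$. We choose $n\geq3$ so that
\begin{equation}\label{eq:n}
\deg t^D<n\quad\text{for all positive real domains $D$ of $\cH$ in $\s$ with }\mu_R(D)\in\{0,1,2\}.
\end{equation}

A \emph{basepoint stabilization} at $p\notin C$ adds a small $\alpha$-circle and a small $\beta$-circle around $p$, meeting in two points $\theta^\pm$, and adds their mirror images around $\tau(p)$. The points $p$ and $\tau(p)$ are \emph{extra basepoints}, and each is labelled by $T$. After $r\geq1$ stabilizations there are $2r+1$ $\alpha$-components, each of weight $T$. Hence $\partial^2=T^2$, and $\partial+T$ is a differential. This is an instance of the bounding chains in \cite[Section~4.5]{GM1} and \cite{X2}.

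\begin{proposition}\label{prop:stab}
Let $\cG$ be an admissible diagram obtained from $\cH$ by $r\geq1$ basepoint stabilizations, followed by real isotopies and handleslides avoiding the marked points. There is a graded homotopy equivalence
\[
(\cC(\cG;R_n),\partial+T)\simeq(\cC(\cH;R_n),\partial)\otimes W^{\otimes r},
\]
where $W$ has two basis elements whose gradings differ by $(0,1)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:inv}, it is enough to treat the stabilizations one at a time. Write $\partial$ and $\partial^+$ for the operators before and after a stabilization, and $k$ for the number of $\alpha$-components before it. A real domain $D^+$ from $\x\theta$ to $\y\theta'$ restricts to a real domain $D$ of the old diagram. By \eqref{eq:index},
\begin{equation}\label{eq:stabindex}
\mu_R(D^+)=\mu_R(D)+2D^+(p)+|\theta|-|\theta'|,\qquad |\theta^+|=1,\quad|\theta^-|=0.
\end{equation}
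In particular, $\Gamma$ does not change.

Stretch the necks around $p$ and $\tau(p)$. They are disjoint from $C$, and the behavior of an invariant curve at one neck determines its behavior at the other. The compactness and gluing analysis is therefore that of \cite[Proposition~6.5]{OS2}; compare \cite[Section~7.1]{BGX}. Only finitely many domains contribute over $R_n$.

If $D^+$ has representatives for arbitrarily long necks, then $D$ has a broken representative. Its nonconstant strips have positive real index by transversality, and so do its bubbles, whose domains were described in Lemma~\ref{lem:curv}. So $\mu_R(D)\geq0$, with equality only if $D=0$. If $\mu_R(D)=1$, the representative is a single strip, unless $k=1$ and $D=[\Sigma]$. Apart from this exception, gluing identifies the curves from $\x\theta$ to $\y\theta$ with pairs consisting of a strip with domain $D$ and a matching disk on the new sphere that misses $p$. By \cite[Lemma~6.4]{OS2}, each strip has an odd number of matching disks.

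By \eqref{eq:stabindex}, the only contributions from $\theta^+$ to $\theta^-$ come from the two thin bigons between the new circles, together with their mirror images. These cancel. Thus
\[
\partial^+(\x\theta^+)=d_+(\x)\theta^+,\qquad
\partial^+(\x\theta^-)=d_-(\x)\theta^-+f(\x)\theta^+,
\]
and $d_\pm=\partial$ if $k\geq3$.

If $k=1$, then $d_\pm=\partial+T\epsilon_\pm$ for diagonal matrices $\epsilon_\pm$ over $\F$. From $(\partial^+)^2=T^2$ we get $d_\pm^2=T^2$, and by \eqref{eq:n} this holds over $\cR$. Set $t_w=U$ and all other variables to $1$. Then $\partial$ becomes the differential of $\CFR^-$, so
\[
U(\partial\epsilon_\pm+\epsilon_\pm\partial)+U^2\epsilon_\pm=U^2 .
\]
The first term has zero diagonal, so $\epsilon_\pm=\mathrm{id}$ and $d_\pm=\partial+T$. In both cases, write $d=d_+=d_-$.

It remains to remove $f$. Choose a point $q$ in one of the thin bigons. Define $h$ like $d_+$, but multiply the contribution of each $D^+$ by $D^+(q)$. Multiply the identity of Lemma~\ref{lem:curv} by $E(q)t^E$, and sum over the domains $E$ from $\theta^+$ to $\theta^+$. Decompositions through $\theta^+$ give $dh+hd$. Those through $\theta^-$ give $f$, since exactly one bigon covers $q$. The right side vanishes because $\sum_A(A+\tau A)=2[\Sigma]$. Hence $f=dh+hd$.

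The change of basis $\x\theta^-\mapsto\x\theta^-+h(\x)\theta^+$ now turns $\partial^++T$ into $(d+T)\oplus(d+T)$. Since $d+T$ equals $\partial$ for $k=1$ and $\partial+T$ for $k\geq3$, the result follows by induction.
\end{proof}

\section{Flat Real Heegaard Diagrams}\label{sec:flat}

In this section, we define the diagrams on which the computation takes place and show that they exist.

\subsection{Definition}
Let $\varpi\colon\Sigma\to\R^2/\Z^2$ be a branched covering that intertwines $\tau$ with the exchange of coordinates. Assume that its ramification points are simple and do not lie on $C$. The pulled-back metric is flat, apart from \emph{cone points} of angle $4\pi$. The \emph{height} of a point is the second coordinate of its image.

\begin{definition}\label{def:flat}
Let $n\geq3$. A diagram marked by $Z$ and extra basepoints is \emph{$n$-flat} if there are such a map $\varpi$ and numbers $0<\eta<\varepsilon$ with the following properties.
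\begin{enumerate}
\item The $\alpha$-curves are horizontal geodesics, and $\sigma=+1$ at every crossing on $C$. Each $\alpha$-component is a component of the preimage of a horizontal band of width at most $1/4$, and meets $C$ in at most one arc.
\item The cone points are extra basepoints, and their heights differ pairwise by more than $2\varepsilon$. The $\alpha$-component of a cone point $P$ lies over the band of heights within $\eta$ of the height of $P$.
\item The eight diagonal segments from $P$ along which the height changes by $\varepsilon$ are called \emph{rays}. Each ray contains at least $n$ extra basepoints and exactly one crossing.
\item Each component of the preimage of a closed coordinate square of side $1/4$ contains at least $n$ extra basepoints.
\end{enumerate}
\end{definition}

We record some consequences. The region containing a cone point is an octagon, whose corners are the crossings on the rays. All other regions are rectangles. The diagram is therefore nice in the sense of \cite{SW}, and hence admissible \cite[Corollary~3.2]{LMW}. By (2), the rays miss $C$ and meet one another only at their initial points.

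An $\alpha$-component without a cone point is an annulus. The $\alpha$-component of $P$ is a pair of pants, a neighborhood of two horizontal loops at $P$. Each loop $\ell$ is parallel to one boundary curve of the same length, which we call its \emph{inner curve}. The loop, two rays and the inner curve bound a trapezoid. This closed trapezoid contains all of the inner curve except one open edge of the octagon, so it contains every crossing on that curve. The same statements hold for vertical loops and $\beta$-curves.

\subsection{Construction}

\begin{proposition}\label{prop:exist}
Given $(Y,\tau,w,\s)$, one can construct a strongly $\s$-admissible diagram $\cH$ with $k=1$, and a finite invariant set $Z\ni w$ meeting every region, with the following property. For every $n\geq3$, one can construct an $n$-flat diagram $\cG$ obtained from $\cH$ by basepoint stabilizations followed by real isotopies and handleslides avoiding the marked points.
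\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{A curve through the marked points.} Start with a strongly $\s$-admissible diagram. Make all regions disks by real finger moves, and arrange $\sigma=+1$ by rotating $\al$ near the crossings on $C$. No region is destroyed, so strong admissibility is preserved. Choose $Z$ meeting every region, with $Z\cap C=\{w\}$.

As $\Sigma\setminus\al$ is connected, it contains an embedded circle $\gamma$ that passes through all of $Z$ and meets $\be$. We treat $\gamma$ as an \emph{auxiliary curve}, not part of the diagram. Let $\bm a$ be the union of $\al$ and the auxiliary curves, oriented arbitrarily, and let $\bm b=\tau(\bm a)$ have the reflected orientation. We keep $\bm a$ and $\bm b$ transverse. A crossing of $\bm a$ with $\bm b$ has the same sign as its mirror image. Call it \emph{positive} if it has the sign of a crossing on $C$ with $\sigma=+1$. By rotating $\gamma$ locally, make the crossings in $Z\cup C$ positive.

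\textbf{Step 2.} \emph{Making all crossings positive.} We use a real version of a device from the theory of positive Heegaard diagrams \cite{He}. Let $q\notin Z$ be a crossing on a curve $b$ of $\bm b$. Push the interior of a short arc of $b$ through $q$ into the $\beta$-handlebody, and add a thin tube to $\Sigma$ along it. Reroute $b$ over the tube. Add a meridian of the tube to $\al$. Add to $\be$ the curve that runs over the tube parallel to $b$ and returns along the abandoned arc. Orient the new curves so that both crossings on the tube are positive. At the same time, perform the mirror operation at $\tau(q)$. The two tubes lie on opposite sides of $\Sigma$, so this makes sense even if $q\in C$.

The result is a real diagram for the same $(Y,\tau,w)$. The $\bm b$-strand at $q$ and the $\bm a$-strand at $\tau(q)$ have been reversed, and now belong to new short curves. Each quadrant at $q$ has been enlarged by a quarter of the tube. Hence the components of $\Sigma\setminus(\bm a\cup\bm b)$ remain disks, and components of $\Sigma\setminus\bm a$ are neither created nor merged. Moreover, $Z$ still meets every region, and strong admissibility is preserved.

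Apply this operation once or twice at each crossing on $C$ other than $w$. We can thereby arrange that each curve of $\bm a$ meets $C$ at most once, and that $\bm a$ crosses each component of $C$ always in the same direction. The arcs of $C\setminus\bm a$ then join disjoint pairs of boundary circles of $\Sigma\setminus\bm a$. For each arc, add an auxiliary curve enclosing it together with its two circles. These curves miss $C$, and afterwards each component of $\Sigma\setminus\bm a$ contains at most one arc of $C$.

Finally, apply the operation at each pair of negative crossings. Let $\cH$ be the resulting diagram.

\textbf{Step 3.} \emph{The branched covering.} Send all crossings of $\bm a$ with $\bm b$ to the origin. Send the edges of $\bm a$ and $\bm b$ once around the horizontal and vertical circles, respectively and equivariantly. As all crossings have the same sign, each complementary disk is a $4j$-gon whose boundary covers that of the unit square $j$ times. Extend over it as a simple $j$-fold branched covering, making mirror choices on pairs of disks.

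On an invariant disk, $C$ joins two opposite corners. Since $\bm a$ crosses $C$ in a constant direction, these corners map to $(0,0)$ and $(1,1)$, so $j$ is odd. Here use the model $\zeta\mapsto\zeta^j+\zeta$. It commutes with conjugation, is monotone on $\R$, and has only simple non-real critical points. After an equivariant perturbation, the cone points have distinct nonzero heights. This defines $\varpi$.

Every horizontal leaf is compact, and is either a curve of $\bm a$ or disjoint from $\bm a$. So every leaf meets $C$ at most once, and every nonsingular leaf bounds a disk in the $\alpha$-handlebody.

\textbf{Step 4.} \emph{Basepoints and curves.} Choose $\varepsilon$ as in Definition~\ref{def:flat}(2). As extra basepoints take the cone points, $n$ further points on each ray, and enough other points to satisfy (4). Choose them invariantly, off $C$, and with distinct nonzero heights.

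The leaves through these points, together with $\gamma$, cut $\Sigma$ into cylinders. Because of the points on the rays, no cylinder has singular leaves at both ends. Choose one leaf in each cylinder. Put it at a small fixed distance $\eta$ from the singular end if there is one. Otherwise choose it generically, so that the rays meet no further crossings. These leaves are the $\alpha$-curves of $\cG$. Each $\alpha$-component contains exactly one extra basepoint, or else contains $\gamma$ and no extra basepoint. By (4), its width is at most $1/4$. Thus $\cG$ is $n$-flat.

Let $\Delta$ be a thin disk around an arc of $\gamma$ containing $Z$, and stabilize $\cH$ at the extra basepoints. The $\alpha$-curves of this diagram and those of $\cG$ are meridian systems for the same handlebody. Both cut $\Sigma$ into planar pieces, each containing either $\Delta$ or a single extra basepoint. Such systems are related by isotopies and handleslides avoiding $\Delta$ and the basepoints \cite[Lemma~2.11]{JTZ}. Perform the mirror moves on the $\beta$-curves.

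All the choices above can be made with rational piecewise linear data. A sequence of moves through admissible diagrams exists, so one can be found by enumeration.
\end{proof}

\section{An Index Inequality}\label{sec:index}

In this section, we prove the first assertion of Theorem~\ref{thm:flatmain}. Fix an $n$-flat diagram. For a domain $E$, let $V(E)$ be the sum of its multiplicities at the cone points, so that $e(E)=-V(E)$.

\subsection{The surface of a domain}
Let $E$ be a positive domain from $\x$ to $\y$, not necessarily real. We use a standard gluing construction; compare \cite[Lemma~2.17]{OS1} and \cite[Lemma~4.1]{Lip}. Take sheets $r_1,\dots,r_{E(r)}$ over each closed region $r$. The sheet $r_i$ has number $i$ from the bottom and number $j=E(r)+1-i$ from the top. Across a $\beta$-edge, glue sheets with equal $i$. Across an $\alpha$-edge, glue sheets with equal $j$. Call the result $F(E)$.

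\begin{lemma}\label{lem:surface}
Over a neighborhood of a crossing $q$, the surface $F(E)$ consists of disks and half-disks and, if $q$ belongs to exactly one of $\x$ and $\y$, a single corner. The angle of this corner is an odd multiple of $\pi/2$.
\end{lemma}

\begin{proof}
Follow the numbers $(i,j)$ around $q$, continuing formally when one becomes nonpositive. A sheet exists exactly when both are positive, and they are never both nonpositive. Thus missing quadrants come in half-disks. After a full turn, $i$ changes by the alternating sum of the four multiplicities, and $j$ changes by the opposite amount.

If this sum is zero, each orbit gives a disk, a half-disk or nothing. Otherwise the sum is $\pm1$ and there is a single orbit. In a suitable direction along it, all half-disks with $i\leq0$ precede all those with $j\leq0$. Between consecutive missing half-disks of the same kind lies a half-disk or nothing. Between the last of the first kind and the first of the second lies an odd number of quadrants.
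\end{proof}

\subsection{Cutting along rays}
We need the inequality in a form that also applies to domains that are not real.

\begin{lemma}\label{lem:key}
Let $E$ be a small domain from $\x$ to $\y$. Let $K\subset F(E)$ be a union of $|K|$ disjoint properly embedded arcs lying over $C$. Let $o(K)$ be the number of their endpoints that are corners over points of $\x$. Then
\[
\mu(E)+|K|-o(K)\geq V(E).
\]
\end{lemma}

\begin{proof}
Write $F=F(E)$ and $V=V(E)$. The surface $F$ is flat with $V$ cone points. For a surface $G$ with corners of angles $\theta$, put $\rho(G)=\sum\lfloor\theta/\pi\rfloor$. Let $\lambda$ be the contribution of the disks and half-disks of Lemma~\ref{lem:surface} to $n_\x+n_\y$. Over each coordinate of $\x$, and each coordinate of $\y$, a disk contributes $1$ and a half-disk contributes $1/2$. We have
\[
n_\x+n_\y=\lambda+\sum\frac{\theta}{2\pi},\qquad
-V=\chi(F)-\sum\frac{\pi-\theta}{2\pi},
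\]
the second by Gauss--Bonnet. Adding these gives $\mu(E)=\chi(F)+\rho(F)+\lambda$.

Since $E$ is small, it vanishes somewhere on each ray. So each of the $8V$ lifted rays leaving the cone points of $F$ reaches $\partial F$. Stop each at its first boundary point. Cut $F$ along these segments and along $K$, and call the resulting components \emph{pieces}. The Euler characteristic increases by $7V+|K|$. Each cone point becomes eight right-angled corners, which we call \emph{apexes}. Let $N(G)$ be the number of apexes of a piece $G$.

A cut ending at a smooth boundary point creates angles $\pi/4$ and $3\pi/4$, and does not change $\rho$. A ray can end at a corner of $F$ only over a corner of its octagon. In that case a ray arrives through every sheet of the octagon at this corner of $F$. Consecutive rays are then $2\pi$ apart, and the two outer angles are less than $2\pi$.

Whenever a corner is cut, its two outer angles are either both $\pi/4$ or both $3\pi/4$ modulo $\pi$. In the first case $\rho$ is unchanged, and in the second it drops by one. As $\sigma=+1$, the second case occurs at exactly $o(K)$ endpoints of $K$. Let $b$ be the number of corners at which it occurs for rays. Since $\sum_GN(G)=8V$, we obtain
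\begin{equation}\label{eq:pieces}
\mu(E)+|K|-o(K)=V+\sum_G\bigl(\chi(G)+\rho(G)-N(G)\bigr)+\lambda+b .
\end{equation}

The pieces have no cone points, so Gauss--Bonnet gives
\[
2\chi(G)+\rho(G)=\sum\bigl(1-\{\theta/\pi\}\bigr),
\]
where braces denote the fractional part. Every term is positive. An apex contributes $1/2$, and the far ends of its two sides contribute at least $1/4$ each. (A corner between two rays contributes $1$.) Thus $2\chi(G)+\rho(G)\geq N(G)$. As $\chi(G)\leq1$, the summand of $G$ in \eqref{eq:pieces} is nonnegative unless equality holds here and $G$ is a disk. In that case the summand is $-1$, and we call $G$ \emph{exceptional}. The only corners of an exceptional piece are apexes and ray ends of angle $3\pi/4$ or $7\pi/4$, and $N(G)=\rho(G)+2$.

It remains to show that there are at most $\lambda+b$ exceptional pieces. Distribute $\lambda+b$ among the pieces in shares of $1/2$, as follows. An interior point of $F$ over a coordinate has at most two preimages after cutting, and we give a share to each. A smooth boundary point over a coordinate has one preimage of angle at least $3\pi/4$, and we give a share to it. This is done separately for $\x$ and $\y$. At a corner counted by $b$, we give a share to each outer angle. We claim that every exceptional piece $G$ receives at least two shares.

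Suppose first that $G$ has a ray end of angle $7\pi/4$. It lies over a corner of the octagon of some cone point $P$. The edge of $\partial G$ leaving it lies over a curve bounding that octagon, and $G$ is on the side away from $P$. The other end of this edge is also a ray end. By Definition~\ref{def:flat}(2), it belongs to a ray from $P$. At an end of angle $3\pi/4$, the piece is on the side facing $P$. So this second end also has angle $7\pi/4$. Both ends receive a share from $b$.

Otherwise $\rho(G)=0$ and $N(G)=2$. Then $G$ is a convex hexagon with two opposite apexes and two parallel edges, which we may take to be horizontal. The heights of its apexes differ by at most $2\varepsilon$. So they lie over the same cone point, and the segment joining them covers one of its horizontal loops $\ell$. The parallel edges are at distance at least $\eta$ from this segment. Hence $G$ contains a lift of the trapezoid of $\ell$, and with it lifts of the coordinates of $\x$ and of $\y$ on the inner curve. Each lift is an interior point of $F$, a smooth boundary point, or a corner of $F$ at which $G$ has a ray end of angle $3\pi/4$. In each case $G$ receives a share there. This proves the claim.
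\end{proof}

\subsection{Real domains}
Let $D$ be a small real domain from $\x$ to $\y$. Reversing the order of the sheets lifts $\tau$ to an orientation-reversing involution of $F(D)$. Let $K_D$ be the union of the arc components of its fixed set. The involution exchanges horizontal and vertical edges. By Lemma~\ref{lem:surface}, the endpoints of $K_D$ are therefore exactly the corners over $C$. Hence \eqref{eq:index} reads
\begin{equation}\label{eq:realK}
2\mu_R(D)=\mu(D)+|K_D|-o(K_D).
\end{equation}

We also use a second form of \eqref{eq:index}, as in \cite[Section~8.2]{BGX}. For each coordinate $q$ of $\x$ and each coordinate $q$ of $\y$, set
\[
\nu(q)=\begin{cases}
n_q-\frac12&q\in(\x\setminus\y)\cap C,\\
n_q+\frac12&q\in(\y\setminus\x)\cap C,\\
n_q&\text{otherwise.}
\end{cases}
\]
In the first two cases, symmetry gives $n_q\equiv3/4$ and $n_q\equiv1/4$ modulo $1$, respectively. So $\nu(q)\geq0$, with equality only if $D$ vanishes near $q$, and
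\begin{equation}\label{eq:cost}
2\mu_R(D)+V(D)=\sum_q\nu(q).
\end{equation}

\begin{proposition}\label{prop:positive}
Every nonzero small real domain $D$ has $\mu_R(D)\geq1$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:key} and \eqref{eq:realK} give $2\mu_R(D)\geq V(D)$, which settles the case $V(D)>0$. The jump of $D$ across a curve changes only at the coordinates of $\x$ and $\y$. So a nonzero domain cannot vanish near all of them, and \eqref{eq:cost} settles the case $V(D)=0$.
\end{proof}

\section{Domains of Real Index One}\label{sec:one}

In this section, we compute $c(D)$ for a small real domain $D$ from $\x$ to $\y$ with $\mu_R(D)=1$, in an $n$-flat diagram $\cG$. We say that $D$ \emph{covers} an $\alpha$-component $A$ if $D\geq A$.

\subsection{Domains that cover no $\alpha$-component}

\begin{proposition}\label{prop:noncover}
If $D$ covers no $\alpha$-component, then $c(D)$ is independent of the almost complex structure and is combinatorially computable.
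\end{proposition}

\begin{proof}
Replace the marking by an invariant set $Z'\subset\Sigma\setminus C$ that meets every region, with a separate variable $s_z$ at each point. Let
\[
R_D=\F[s_z:z\in Z']/\bigl(s_z^{D(z)+1}:z\in Z'\bigr),\qquad S=\{z\in Z':D(z)=0\}.
\]
By hypothesis $S$ meets every $\alpha$-component, so $\partial^2=0$ over $R_D$.

Split $\cC(\cG;R_D)$ according to the grading modulo $(0,1)$. The summand containing $\x$ has as an $\F$-basis the elements $s^E\z$, where $E$ is a real domain from $\x$ to $\z$ with $0\leq E\leq D$. Applying Proposition~\ref{prop:positive} to $E$ and $D-E$ shows that $E=0$ or $E=D$. So the summand is spanned by $\x$ and $s^D\y$, and $c(D)=1$ if and only if it is acyclic.

Use Theorem~\ref{thm:BGX} to make the diagram nice relative to $S$, by moves avoiding $Z'$. There is no nonzero periodic domain missing $Z'$, so every diagram along the way is admissible. Domains that meet $S$ have weight zero in $R_D$. Theorem~\ref{thm:BGX} therefore gives the complex of the nice diagram explicitly. By Lemma~\ref{lem:inv}, we can test the corresponding summand of this complex for acyclicity.
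\end{proof}

\subsection{Domains that cover an $\alpha$-component}
These domains do not lie in any balanced sutured diagram obtained by puncturing $\cG$, so they need a separate argument.

\begin{proposition}\label{prop:cover}
If $D$ covers an $\alpha$-component $A$, then $A$ contains a unique region $Q$ meeting $C$, and $D=A+\tau A-Q$. The two corners of $Q$ on $C$ belong to $\x\setminus\y$.
\end{proposition}

\begin{proof}
By Definition~\ref{def:flat}(1), there is at most one such region $Q$, and $\partial A$ meets $C$ only at its corners.

\textbf{Step 1.} \emph{We have $V(D-A)\leq1$.} The surface $F(D-A)$ is obtained from $F(D)$ by deleting the bottom sheets over $A$. Let $K'$ be the part of $K_D$ in the remaining sheets. An endpoint of $K_D$ whose last sheet remains is still a corner. Indeed, the deletion can split off only a half-disk at one end of a corner of angle greater than $2\pi$, and that half-disk does not contain the bisector.

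At most one arc of $K_D$ meets a deleted sheet, namely the bottom sheet over $Q$. That arc is replaced by one arc for each of its endpoints that remains. Consequently
\[
|K'|-o(K')\leq|K_D|-o(K_D)+1 .
\]
Since $\mu(D-A)=\mu(D)-2$, Lemma~\ref{lem:key} and \eqref{eq:realK} give $V(D-A)\leq2\mu_R(D)-1=1$.

As $V(D)$ is even, it is $0$ if $A$ is an annulus and $2$ if $A$ is a pair of pants. By \eqref{eq:cost}, the sum $\sum\nu(q)$ is $2$ or $4$, respectively.

\textbf{Step 2.} \emph{The coordinates.} For a coordinate $q$ on $\partial A$, let $\nu'(q)=\nu(q)$ if $q\in\partial(\tau A)$, and let $\nu'(q)=2\nu(q)$ otherwise. The factor $2$ accounts for $\tau(q)$, so $\sum\nu'\leq\sum\nu$. Call $q$ \emph{paired} if it lies on $\partial(\tau A)$ but not on $C$. The number of paired coordinates of $\y$ is even.

We have $D\geq1$ on two quadrants at $q$, and on three if $q\in\partial(\tau A)$. Also, $4n_q$ is even exactly when $q\in\x\cap\y$. This gives the following lower bounds for $\nu'(q)$:
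\[
\begin{array}{c|l}
q\in\x\cap\y& 1\\
q\in\x\setminus\y& 1/4\text{ if $q\in C$, and }3/4\text{ otherwise}\\
q\in\y\setminus\x& 3/4\text{ if $q$ is paired, and }3/2\text{ otherwise.}
\end{array}
\]
So each curve of $\partial A$ contributes at least $1$. If it contributes exactly $1$, then its $\x$-coordinate is on $C$, its $\y$-coordinate is paired, and the multiplicities at both points are $1,1,1,0$. When $A$ is an annulus, both curves are of this kind.

Suppose that $A$ is a pair of pants. If no curve of $\partial A$ contained a point of $\x\cap\y$, then $\y$ would contribute at least $\frac34+\frac34+\frac32$, and $\x$ at least $\frac14+\frac14+\frac34$. This exceeds $4$. So one curve contains such a point $q_0$ and contributes exactly $2$, and the other two contribute exactly $1$. Those two curves account for $\partial A\cap C$ and contain no point of $\x\cap\y$. Hence $\tau(q_0)\notin\partial A$. Near $q_0$, the domain is therefore $1$ on $A$ and $0$ on the other side.

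In both cases $\sum\nu'=\sum\nu$. So $D$ vanishes near every coordinate that is not on $\partial A\cup\partial(\tau A)$.

\textbf{Step 3.} \emph{The multiplicities.} By Step 2, $D$ jumps by $0$ or $1$ across $\partial A\cup\partial(\tau A)$, and does not jump across any other curve. So it is constant on each component of the complement of $\overline A\cup\tau\overline A$.

The set $\overline A$ is a component of the preimage of a horizontal band. From any point of the complement, we can move vertically and then horizontally, staying in the complement, to a point lying over neither this band nor its reflection. By Definition~\ref{def:flat}(1) and (4), each component of the complement therefore contains $n$ extra basepoints. As $D$ is small, it vanishes there.

It follows that $D=1$ on the regions lying in exactly one of $A$ and $\tau A$. A region of $A\cap\tau A$ is a rectangle, and at each of its corners the other three multiplicities are $1,0,1$. Its own multiplicity is $1$ if that corner belongs to exactly one of $\x$ and $\y$, and $2$ otherwise. There are only four such points, and two of them are corners of $Q$. Hence $D(Q)=1$, all four are corners of $Q$, and $D=2$ on the rest of $A\cap\tau A$.
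\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flatmain}]
In view of Propositions~\ref{prop:positive}, \ref{prop:noncover} and~\ref{prop:cover}, it remains to compute $c(D)$ for $D=A+\tau A-Q$. The domain $A+\tau A$ from $\x$ to itself is small, because $n\geq3$. Lemma~\ref{lem:curv} gives
\[
c(D)c(Q)+\sum c(D_1)c(D_2)=1,
\]
where the sum is over its other decompositions into positive domains. We have $c(Q)=1$ by Theorem~\ref{thm:BGX}, applied with a puncture in every other region.

No $D_i$ in the sum covers an $\alpha$-component. Such a component would have to be $A$, and then $D_i=A+\tau A-Q$ by Proposition~\ref{prop:cover}. For $i=1$ this is the decomposition already counted. For $i=2$ it is impossible, since $D_2$ ends at $\x$, which contains the corners of $Q$ on $C$. So Proposition~\ref{prop:noncover} computes every term of the sum, and hence $c(D)$.
\end{proof}

\section{Combinatorial Computation of the Minus Complex}\label{sec:comp}

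In this section, we recover the untruncated complex from the complex of a flat diagram.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construct $\cH$ and $Z$ by Proposition~\ref{prop:exist}. Choose $n$ satisfying \eqref{eq:n}, and construct the $n$-flat diagram $\cG$, with $2r$ extra basepoints. A positive domain of $\cG$ with nonzero weight in $R_n$ is small. So Theorem~\ref{thm:flatmain} computes the $\Gamma$-graded complex
\[
\cC'=(\cC(\cG;R_n),\partial+T).
\]

Let $\mathcal D$ be the finite set of positive real domains of $\cH$ in $\s$ with real index one. For a function $\varphi\colon\mathcal D\to\F$, let $\cC_\varphi$ be the free graded $\cR$-module on the generators of $\cH$ in $\s$, with the operator
\[
\partial_\varphi\x=\sum\varphi(D)\,t^D\y .
\]
The algorithm searches for a function $\varphi$ such that $\cC_\varphi/\m^n$ is a complex and $(\cC_\varphi/\m^n)\otimes W^{\otimes r}$ is graded homotopy equivalent to $\cC'$. This is a finite search, because $\mathcal D$ and $R_n$ are finite. It succeeds, because the holomorphic count $c$ is such a function by Proposition~\ref{prop:stab}. We claim that $\cC_\varphi\cong\cC_c$ over $\cR$ for any $\varphi$ that it finds.

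We have $(\cC_\varphi/\m^n)\otimes W^{\otimes r}\simeq(\cC_c/\m^n)\otimes W^{\otimes r}$. Since $Z$ meets every region, both differentials vanish modulo $\m$. By Nakayama's lemma, the homotopy equivalence is an isomorphism.

Both sides are finite-dimensional graded modules over $R_n[\partial]/(\partial^2)$, so the Krull--Schmidt theorem applies. The element $(0,1)\in\Gamma$ has infinite order, because only the zero domain of $\cH$ has weight $1$. The multiplicities of the shifts of an indecomposable module along $(0,1)$ thus form a Laurent polynomial in a variable $\xi$. Tensoring with $W^{\otimes r}$ multiplies this polynomial by $(1+\xi)^r$, which is not a zero divisor in $\Z[\xi^{\pm1}]$. Hence $\cC_\varphi/\m^n\cong\cC_c/\m^n$ as graded complexes.

The entries of an $\cR$-linear map of grading $(0,-j)$ are sums of monomials $t^D$ with $\mu_R(D)=j$. Each such $D$ is positive, again because $Z$ meets every region. By \eqref{eq:n}, reduction modulo $\m^n$ is a bijection on maps of grading $(0,-j)$ for $j=0,1,2$. So the isomorphism, its inverse, the chain map identity and the identity $\partial_\varphi^2=0$ all lift to $\cR$. This proves the claim.

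Now set $t_w=U$ and $t_z=1$ for $z\neq w$. Then $\cC_c$ becomes $\CFR^-(\cH,\s)$, and the $\Gamma$-grading induces the relative Maslov grading. The same specialization of $\cC_\varphi$ is an explicit isomorphic complex. By the invariance theorem of \cite{GM1,GM2}, it has the required homotopy type. Smith normal form over $\F[U]$ then gives $\HFR^-$, and also the homologies $\HFR^\infty$ and $\HFR^+$ of $U^{-1}\CFR^-$ and $U^{-1}\CFR^-/\CFR^-$, where $U^{-1}$ denotes localization.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:knots}]
Let $w$ and $w'$ be the fixed points of $K$. The full complex counts domains with weight $u^{D(w)}v^{D(w')}$ in a strongly admissible diagram for $K$ with $k=1$, and its homotopy type is an invariant \cite{X2}. Apply Proposition~\ref{prop:exist} starting from such a diagram, keeping the local modifications that produce $\cH$ away from $K$. Then $\cH$ still represents $K$, and some $z'\in Z$ lies in the region of $w'$. In the complex $\cC_\varphi$ above, substitute $u$ for $t_w$ and $v$ for $t_{z'}$, or $uv$ for $t_w$ if $z'=w$. Substitute $1$ for the other variables.
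\end{proof}

\end{document}
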